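\documentclass[12pt]{article}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Hb}{\mathcal{H}(b)}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{L^{1,\infty}_{0}}

\title{On Bergman's cyclicity theorem for de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Bergman's description of the cyclic vectors in a
non-extreme de Branges-Rovnyak space $\Hb$ with $\dim(aH^{2})^{\perp}<\infty$.
The inner product of $\Hb$ is written as a single generalized integral, and the
argument then runs as it does in $H^{2}$. It needs no classification of invariant
subspaces, no Aleksandrov-Clark measures, no angular derivatives and no Jordan
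form. The same device also gives short proofs of Bergman's three sufficient
conditions for cyclicity in arbitrary codimension.
\end{abstract}

\section{Introduction}

The subject of this note is the cyclicity problem for the shift on a de
Branges-Rovnyak space. We write $\D$ for the unit disk, $\T$ for the unit circle
and $m$ for normalized arc length. The Hardy spaces $H^{p}$ are regarded as
subspaces of $L^{p}=L^{p}(m)$, and $T_{U}$ is the Toeplitz operator on $H^{2}$ with
symbol $U\in L^{\infty}$.

Throughout, $b:\D\to\D$ is analytic and non-extreme, that is,
$\log(1-|b|)\in L^{1}$. Let $a$ be the outer function determined by $a(0)>0$ and
$|a|^{2}+|b|^{2}=1$ a.e.\ on $\T$. The space $\Hb$ is
$(I-T_{b}T_{\overline{b}})^{1/2}H^{2}$ with the range norm. It contains the
polynomials and $aH^{2}$, and the shift $M_{z}$ is bounded on it, see
\cite[Chapter IV]{Sarason}. We write $[f]$ for the closed span of
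$f,zf,z^{2}f,\dots$ in $\Hb$ and call $f$ cyclic when $[f]=\Hb$. The symbol $\perp$
always refers to $\Hb$.

The cyclic vectors were found by Fricain, Mashreghi and Seco \cite{FMS} for
$b=(1+z)/2$, and by Fricain and Grivaux \cite{FG} for rational $b$. Both results
are contained in the following theorem of Bergman \cite[Theorem 1]{Bergman}. Our
main purpose is to give it a simpler proof.

\begin{theorem}\label{thm:main}
Assume that $(aH^{2})^{\perp}$ is finite dimensional, and let
$\overline{\lambda}_{1},\dots,\overline{\lambda}_{s}$ be the eigenvalues of
$M_{z}^{*}$ on this subspace. Then
\begin{enumerate}[(i)]
\item $|\lambda_{j}|=1$ for every $j$,
\item all functions in $\Hb$ have finite non-tangential limits at
$\lambda_{1},\dots,\lambda_{s}$,
\item the cyclic vectors are exactly the outer functions $f\in\Hb$ with
$f(\lambda_{j})\neq0$ for every $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
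The proof gives (ii) in a stronger form: the Taylor series of every function in
$\Hb$ converges at each $\lambda_{j}$.
\end{remark}

The proof in \cite{Bergman} has three steps. The inclusion $aH^{2}\subset[f]$ for
outer $f$ is deduced from the Aleman-Malman description of the invariant subspaces
of $\Hb$ \cite{AM}. The boundary limits come from a model of $(aH^{2})^{\perp}$
built on an absolutely continuous Aleksandrov-Clark measure. Finally, a vector
orthogonal to $[f]$ is expanded in a Jordan basis and its coefficients are
eliminated in turn. {\L}anucha, Michalska and Nowak \cite{LMN} take the first step
as known and carry out the last with a basis of boundary derivative kernels. Chen,
Gu and Luo \cite{CGL} extend the theorem to row symbols of finite rank, and obtain
the boundary limits from a theorem of Julia-Carath\'eodory type.

We keep Bergman's idea of passing through $aH^{2}\subset[f]$ and replace each of the
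three arguments. The Lebesgue integral has an obvious extension $\ell$ to the sum of
$L^{1}$ and the Smirnov class, and a one-line computation gives
\begin{equation*}
\langle h,f\rangle_{b}=\ell(\Phi_{h}\overline{f}),
\end{equation*}
where $\Phi_{h}\in H^{2}/a$ depends only on $h$. The inclusion then follows from the
usual proof that outer functions are cyclic in $H^{2}$. The boundary limits come
from Taylor's formula and Abel's theorem, and the last step needs only the existence
of one eigenvector.

The closest precedent is the work of Fricain and Lebreton \cite{FL}. They study the
products of $f$ with Cauchy kernels and prove that an outer $f$ is cyclic if $b/f$
is bounded on $\T$. They also treat the case of dense $aH^{2}$. The splitting
\eqref{eq:split} below, and the Cauchy transform identity it yields for
$h\perp[f]$, occur in their computations in an equivalent form. The function
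$\Phi_{h}$ is known as well: its value at $\lambda\in\D$ is
$\langle h,(1-\overline{\lambda}z)^{-1}\rangle_{b}$, see \cite[Section 2]{FL}. What
we add is the formulation through $\ell$, which removes any need to compute with
multiples of $f$, and the derivation of all of Theorem \ref{thm:main} from it.

The method also covers the other three theorems of \cite{Bergman}, in which the
dimension of $(aH^{2})^{\perp}$ is unrestricted.

\begin{theorem}\label{thm:A}
An outer function $f\in\Hb$ is cyclic if there is a Borel set $E\subset\T$ such that
$1/a$ is square integrable on $E$ and $1/f$ is essentially bounded on
$\T\setminus E$.
\end{theorem}

For outer $F\in H^{2}$ put
$J_{F}=\{\eta\in H^{2}/F: F\overline{\eta}\in zH^{2}\}$. Bergman's set of local
non-exposure $\sigma(F)$ consists of the points of $\T$ across which some member of
$J_{F}$ has no analytic continuation. In the next two theorems we adopt his
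normalization: $b(0)=0$, and the outer function $\phi=a/(1-b)$ has norm one in
$H^{2}$. We set $Vg=(1-b)C(g|\phi|^{2})$, where $C$ is the Cauchy transform.

\begin{theorem}\label{thm:B}
An outer function $f\in\Hb$ is cyclic if each point of $\sigma(\phi)$ lies in an
open arc on which $1/f$ is essentially bounded.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $g\in H^{\infty}$ and $Vg=\theta F$, with $\theta$ inner and $F$ outer. Then
$F\in\Hb$, and $F$ is cyclic if $\sigma(F)$ and $\sigma(\phi)$ are disjoint.
\end{theorem}

The proof of Theorem \ref{thm:main} is completed at the start of Section
\ref{sec:proofs} and uses nothing that comes after it. We close with an example.

\section{Preliminaries}

\subsection{The space $\Hb$}

We use Sarason's description of $\Hb$ \cite[(IV-1)]{Sarason}. A function
$f\in H^{2}$ belongs to $\Hb$ precisely when
$T_{\overline{b}}f=T_{\overline{a}}f^{+}$ for some $f^{+}\in H^{2}$. The function
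$f^{+}$ is unique, and
\begin{equation}\label{eq:sarason}
\langle h,f\rangle_{b}=\int_{\T}\bigl(h\overline{f}+h^{+}\overline{f^{+}}\bigr)\,dm,
\qquad h,f\in\Hb.
\end{equation}
Co-analytic Toeplitz operators commute. So for $U\in H^{\infty}$ and $f\in\Hb$ we
have $T_{\overline{U}}f\in\Hb$ and $(T_{\overline{U}}f)^{+}=T_{\overline{U}}f^{+}$.
In particular the backward shift $L=T_{\overline{z}}$ satisfies
\begin{equation}\label{eq:tail}
\|L^{n}f\|_{b}^{2}=\|L^{n}f\|_{2}^{2}+\|L^{n}f^{+}\|_{2}^{2}\to0,
\qquad n\to\infty.
\end{equation}

\subsection{The Smirnov class}

Let $N^{+}$ be the algebra of quotients $p/q$ with $p,q\in H^{\infty}$ and $q$
outer, identified with their boundary values. Let $N^{+}_{0}$ be the ideal of those
that vanish at the origin. Outer functions are invertible in $N^{+}$. A bar over a
function always means conjugation of boundary values. We write $\hat{u}(n)$ for the
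Fourier coefficients of $u\in L^{1}$, $\hat{v}(n)$ for the Taylor coefficients of
$v\in N^{+}$, and $Cu=\sum_{n\geq0}\hat{u}(n)z^{n}$.

Two classical theorems of Smirnov will be needed
\cite[Theorems 2.11 and 3.5]{Duren}. The first is that $N^{+}\cap L^{p}=H^{p}$. The
second is that $Cu\in H^{1/2}\subset N^{+}$ for $u\in L^{1}$. The Poisson integral
of $u$ is $Cu+\overline{C\overline{u}}-\hat{u}(0)$, so passing to the boundary gives
\begin{equation}\label{eq:riesz}
\overline{u-Cu}=C\overline{u}-(C\overline{u})(0)\in N^{+}_{0}.
\end{equation}

On the space $L^{1}+N^{+}$ of functions on $\T$ define
\begin{equation*}
\ell(u+v)=\int_{\T}u\,dm+v(0),\qquad u\in L^{1},\ v\in N^{+}.
\end{equation*}
This is unambiguous, since $u+v=0$ implies $v\in H^{1}$ and hence
$v(0)=-\int u\,dm$. For $n\geq0$ the function $\overline{z}^{n}v$ is the sum of a
trigonometric polynomial of mean zero and a member of $N^{+}$ with value
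$\hat{v}(n)$ at the origin. Therefore
\begin{equation}\label{eq:coeff}
\ell\bigl(\overline{z}^{n}(u+v)\bigr)=\hat{u}(n)+\hat{v}(n),\qquad n\geq0.
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $w=u+v$ with $u\in L^{1}$ and $v\in N^{+}$. If $\ell(\overline{z}^{n}w)=0$ for
all $n\geq0$, then $w=u-Cu$ and $\overline{w}\in N^{+}_{0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:coeff} we have $v=-Cu$. Now apply \eqref{eq:riesz}.
\end{proof}

\section{A formula for the inner product}

For $h\in\Hb$ put
\begin{equation*}
\Phi_{h}=h+\frac{b}{a}\,h^{+}.
\end{equation*}
Then $a\Phi_{h}\in H^{2}$, and so $\Phi_{h}\in N^{+}$.

\begin{proposition}\label{prop:formula}
For all $h,f\in\Hb$ we have $\Phi_{h}\overline{f}\in L^{1}+N^{+}$ and
$\langle h,f\rangle_{b}=\ell(\Phi_{h}\overline{f})$. In particular, $\Phi_{h}=0$
only if $h=0$.
\end{proposition}

\begin{proof}
The equation $T_{\overline{b}}f=T_{\overline{a}}f^{+}$ says that
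$b\overline{f}-a\overline{f^{+}}\in zH^{2}$. Hence the last term in
\begin{equation}\label{eq:split}
\Phi_{h}\overline{f}=\bigl(h\overline{f}+h^{+}\overline{f^{+}}\bigr)
+\frac{h^{+}}{a}\bigl(b\overline{f}-a\overline{f^{+}}\bigr)
\end{equation}
lies in $N^{+}_{0}$, and the formula follows from \eqref{eq:sarason}. For the final
claim take $f=h$.
\end{proof}

The inclusion $aH^{2}\subset[f]$ is now a matter of dividing by an outer function.

\begin{proposition}\label{prop:outer}
Let $f,h\in\Hb$, with $f$ outer and $h\perp[f]$. Then
$\overline{\Phi_{h}}\in N^{+}_{0}$ and $h\perp aH^{2}$.
\end{proposition}

\begin{proof}
For $n\geq0$ we have
$\ell(\overline{z}^{n}\Phi_{h}\overline{f})=\langle h,z^{n}f\rangle_{b}=0$. Lemma
\ref{lem:vanish} gives $f\overline{\Phi_{h}}\in N^{+}_{0}$, and so
$\overline{\Phi_{h}}\in N^{+}_{0}$. Let $g\in H^{2}$. The function
$ag\overline{\Phi_{h}}$ lies in $N^{+}_{0}$, and it is integrable because
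$a\Phi_{h}\in H^{2}$. Thus it lies in $zH^{1}$, and
\begin{equation*}
\langle h,ag\rangle_{b}=\ell(\Phi_{h}\overline{ag})
=\int_{\T}\Phi_{h}\overline{ag}\,dm=0.\qedhere
\end{equation*}
\end{proof}

\section{The eigenvectors of the adjoint of the shift}

We next show that pairing with an eigenvector of $M_{z}^{*}$ sums the Taylor series.

\begin{proposition}\label{prop:eigen}
Let $k\in\Hb$ be nonzero with $M_{z}^{*}k=\overline{\lambda}k$, and put
$c=\langle1,k\rangle_{b}$. Then $c\neq0$, $|\lambda|\leq1$, and for every $h\in\Hb$
\begin{equation}\label{eq:eval}
\langle h,k\rangle_{b}=c\sum_{j=0}^{\infty}\hat{h}(j)\lambda^{j},
\end{equation}
the series being convergent.
\end{proposition}

\begin{proof}
By \eqref{eq:coeff} and Proposition \ref{prop:formula}, the $n$th Taylor coefficient
of $\Phi_{k}$ is
$\langle k,z^{n}\rangle_{b}=\overline{c}\,\overline{\lambda}^{n}$. Since $\Phi_{k}$
is analytic in $\D$ and not identically zero, $c\neq0$ and $|\lambda|\leq1$. Pairing
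$h=\sum_{j<n}\hat{h}(j)z^{j}+z^{n}L^{n}h$ with $k$ gives
\begin{equation*}
\langle h,k\rangle_{b}
=c\sum_{j<n}\hat{h}(j)\lambda^{j}+\lambda^{n}\langle L^{n}h,k\rangle_{b},
\end{equation*}
and the last term tends to zero by \eqref{eq:tail}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k\in(aH^{2})^{\perp}$ be any eigenvector of $M_{z}^{*}$, say with eigenvalue
$\overline{\lambda}_{j}$. By Proposition \ref{prop:eigen}, $|\lambda_{j}|\leq1$. If
$|\lambda_{j}|<1$, then \eqref{eq:eval} with $h=a$ gives $a(\lambda_{j})=0$, which
is impossible for an outer function. This proves (i).

The Taylor series of each $h\in\Hb$ converges at $\lambda_{j}$, and by Abel's
theorem its sum is the non-tangential limit $h(\lambda_{j})$. This proves (ii), and
\eqref{eq:eval} becomes
\begin{equation}\label{eq:point}
\langle h,k\rangle_{b}=c\,h(\lambda_{j}),\qquad c\neq0.
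\end{equation}

Suppose $f$ is cyclic. By \eqref{eq:sarason}, $1$ is a limit in $H^{2}$ of
polynomial multiples of $f$, so $f$ is outer. Also $f(\lambda_{j})\neq0$, since
otherwise \eqref{eq:point} would give $k\perp[f]$.

Conversely, suppose $f$ is outer and not cyclic. Then $[f]^{\perp}$ is nonzero and
invariant under $M_{z}^{*}$, and by Proposition \ref{prop:outer} it lies in the
finite dimensional space $(aH^{2})^{\perp}$. So it contains an eigenvector $k$, with
some eigenvalue $\overline{\lambda}_{j}$. Since $\langle f,k\rangle_{b}=0$, formula
\eqref{eq:point} gives $f(\lambda_{j})=0$. This proves (iii).
\end{proof}

We turn to arbitrary codimension. Let $\W$ be the vector space of measurable
functions $w$ on $\T$ with $t\,m(|w|>t)\to0$ as $t\to\infty$. It contains $L^{1}$
and is stable under multiplication by $L^{\infty}$. By Kolmogorov's theorem
\cite[Proposition 3.4.11]{CMR} it contains $Cu$ for every $u\in L^{1}$. Thus the
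function $w$ of Lemma \ref{lem:vanish} belongs to $\W$.

The converse is a form of a theorem of Aleksandrov \cite{Aleksandrov}, which is put
to the same use in \cite{Bergman} and \cite{FL}. We include a proof by the method of
logarithmic determinants, compare \cite{Sodin}.

\begin{lemma}\label{lem:converse}
Let $w=u+v$ with $u\in L^{1}$ and $v\in N^{+}$. If
$\overline{w}\in N^{+}_{0}\cap\W$, then $w=u-Cu$. In particular, $w=0$ if in
addition $w\in N^{+}$.
\end{lemma}

\begin{proof}
The function $G=v+Cu=w-(u-Cu)$ lies in $N^{+}\cap\W$, and
$\overline{G}\in N^{+}_{0}$ by \eqref{eq:riesz}. Let $R\in N^{+}\cap\W$ have the
real boundary values $G+\overline{G}$ or $i(G-\overline{G})$. The function
$\rho(t)=t\,m(|R|>t)$ is bounded and tends to zero at infinity. Fix $z\in\D$. For
real $\epsilon\to0$, the Poisson inequality for $1+i\epsilon R\in N^{+}$ and
dominated convergence give
\begin{align*}
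\frac{1-|z|}{1+|z|}\log|1+i\epsilon R(z)|
&\leq\frac12\int_{\T}\log(1+\epsilon^{2}R^{2})\,dm\\
&=|\epsilon|\int_{0}^{\infty}\frac{\rho(t/|\epsilon|)}{1+t^{2}}\,dt=o(|\epsilon|).
\end{align*}
But $\log|1+i\epsilon R(z)|=-\epsilon\operatorname{Im}R(z)+O(\epsilon^{2})$, and
$\epsilon$ may have either sign. So $R$ is real in $\D$, hence constant. Then $G$ is
constant, and $\overline{G}\in N^{+}_{0}$ forces $G=0$. For the last claim take
$u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $h\perp[f]$. By Proposition \ref{prop:formula} and Lemma \ref{lem:vanish},
$\Phi_{h}\overline{f}\in\W$, so $\Phi_{h}$ is of class $\W$ on $\T\setminus E$. On
$E$ the function $\Phi_{h}=(a\Phi_{h})/a$ is integrable. Together with Proposition
\ref{prop:outer} this gives $\overline{\Phi_{h}}\in N^{+}_{0}\cap\W$. Lemma
\ref{lem:converse} yields $\Phi_{h}=0$, and so $h=0$.
\end{proof}

For the rest of the section $b(0)=0$ and $\|\phi\|_{2}=1$, so that
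$d\mu=|\phi|^{2}dm$ is the Herglotz measure of $(1+b)/(1-b)$. By
\cite[(III-7)]{Sarason}, $V$ maps the subspace $H^{2}/\phi$ of $L^{2}(\mu)$
unitarily onto $\Hb$. It annihilates every function orthogonal in $L^{2}(\mu)$ to
the polynomials, and hence maps all of $L^{2}(\mu)$ into $\Hb$. We follow the plan
of \cite{Bergman}, with an analogue of Proposition \ref{prop:formula} in place of
the operator model.

\begin{lemma}\label{lem:clark}
Let $\eta,g\in H^{2}/\phi$, and put $f=Vg$ and
$w=\eta\overline{f}/(1-\overline{b})$. Then
$w-\eta\overline{g}|\phi|^{2}\in N^{+}_{0}$. If moreover $f$ is outer and
$V\eta\perp[f]$, then $\overline{w}\in N^{+}_{0}\cap\W$ and $\eta\in J_{\phi}$.
\end{lemma}

\begin{proof}
For the first claim apply \eqref{eq:riesz} to $u=g|\phi|^{2}$ and multiply by
$\eta\in N^{+}$. It follows that
$\ell(w)=\int\eta\overline{g}\,d\mu=\langle V\eta,f\rangle_{b}$. This holds for every
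$f\in\Hb$, so $\ell(\overline{z}^{n}w)=\langle V\eta,z^{n}f\rangle_{b}$ for
$n\geq0$. Under the additional hypotheses, Lemma \ref{lem:vanish} gives
$\overline{w}\in N^{+}_{0}\cap\W$. Finally,
$\phi\overline{\eta}=a\overline{w}/f\in N^{+}_{0}\cap L^{2}=zH^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\eta\in H^{2}/\phi$ with $V\eta\perp[f]$, and take $w$ as in Lemma
\ref{lem:clark}. Since $|\eta|\leq2|w|/|f|$, the function $\eta$ is of class $\W$
near each point of $\sigma(\phi)$. Near every other point of $\T$ it is bounded,
because $\eta\in J_{\phi}$. By compactness $\eta\in\W$. As $\eta\in N^{+}$ and
$\overline{\eta}\in N^{+}_{0}$, Lemma \ref{lem:converse} gives $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $f=Vg$. Then $F=T_{\overline{\theta}}f\in\Hb$. Let $\eta\in H^{2}/\phi$ with
$V\eta\perp[F]$. Lemma \ref{lem:clark}, applied to $F$, gives $\eta\in J_{\phi}$ and
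$\overline{\eta}F/(1-b)\in N^{+}_{0}\cap\W$. Multiplying by $\theta$, we see that
$w=\eta\overline{f}/(1-\overline{b})$ satisfies
$\overline{w}\in N^{+}_{0}\cap\W$. By the first part of Lemma \ref{lem:clark} and by
Lemma \ref{lem:converse}, $w=u-Cu$ with $u=\eta\overline{g}|\phi|^{2}$. Now
\eqref{eq:riesz} gives
\begin{equation*}
\overline{\eta}f=V(\overline{\eta}g)-(1-b)\,(C\overline{u})(0).
\end{equation*}
Since $g$ is bounded, $\overline{\eta}g\in L^{2}(\mu)$, so the right side is in
$H^{2}$. Hence $F\eta\in N^{+}\cap L^{2}$ and
$F\overline{\eta}\in N^{+}_{0}\cap L^{2}$, that is, $\eta\in J_{F}$. If $\sigma(F)$
and $\sigma(\phi)$ are disjoint, then $\eta$ continues analytically across every
point of $\T$. It is therefore bounded, and
$\eta\in H^{2}\cap\overline{zH^{2}}=\{0\}$.
\end{proof}

\section{An example}

Let $b=(1+z)/2$, so that $a=(1-z)/2$. Here $1^{+}=1$ and $\Phi_{1}=2/(1-z)$. By
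Proposition \ref{prop:formula},
$\langle1,ag\rangle_{b}=-\int\overline{zg}\,dm=0$ for all $g\in H^{2}$. Conversely,
if $h\perp aH^{2}$, then the Taylor coefficients $\langle h,z^{n}\rangle_{b}$ of
$\Phi_{h}$ are all equal. So $\Phi_{h}$ is a multiple of $\Phi_{1}$, and $h$ is
constant.

Thus $(aH^{2})^{\perp}$ consists of the constants. The eigenvalue of $M_{z}^{*}$ on
it is $1$, because $\langle1,z\rangle_{b}=\langle1,1\rangle_{b}=2$. Theorem
\ref{thm:main} now returns the result of \cite{FMS}: a function $f\in\Hb$ is cyclic
exactly when it is outer and $f(1)\neq0$.

\end{document}
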